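\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsfonts,amsthm,hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{thm}{Theorem}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Fq}{{\mathbb F}_q}
\newcommand{\Ql}{\bar{\mathbb Q}_\ell}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\R}{\mathrm R}
\newcommand{\AAA}{\mathbb A}
\newcommand{\Gm}{{\mathbb G}_m}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\newcommand{\rul}[2]{\langle #1\to #2\rangle}

\title{Random matrix moments for quantized H\'enon maps over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

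\begin{document}

\maketitle

\begin{abstract}
We quantize a generic area-preserving composition of H\'enon maps of degree at least five over a large finite field, and average over Planck's constant alone. We prove that the traces of the powers of the resulting matrix have the joint moments predicted by the circular orthogonal or unitary ensemble, up to an order which grows exponentially with the power.
\end{abstract}

\section{Introduction}

According to the conjecture of Bohigas, Giannoni and Schmit \cite{BGS}, the spectrum of a generic quantized chaotic system fluctuates like that of a random matrix. The quantization of a map is a unitary matrix $U$, and its most basic spectral statistics are the traces $\Tr U^n$. For large random matrices these are independent complex Gaussians. Their variance is $n$ in the circular unitary ensemble \cite{DS}, and $2n$ in the circular orthogonal ensemble \cite{JM}, which models systems with a time reversal symmetry. The linear growth of this variance, the \emph{spectral form factor}, was explained heuristically by Hannay and Ozorio de Almeida \cite{HO} and by Berry \cite{Be}. It has been derived exactly for certain many-body systems by Chan, De Luca and Chalker \cite{CDC} and by Bertini, Kos and Prosen \cite{BKP1,BKP2}, in each case after averaging over an unbounded number of random parameters.

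When the phase space is a plane over a finite field, the quantization is given by exponential sums. The case that has been studied is that of the linear maps, or cat maps, of Hannay and Berry \cite{HB}. Much is known about their eigenfunctions \cite{KR,GH}, but their spectra do not follow random matrix theory \cite{Ke}. On the real torus, random matrix statistics are observed numerically once the map is made nonlinear (see for instance \cite{KMM}). The problem we address is whether nonlinear polynomial maps over a finite field obey the prediction. We know of no earlier result on it.

We will show that they do at every bounded range of times, for the form factor and also for the higher moments. The map is kept fixed, and the only average is over Planck's constant. This is a finite field form of the prediction, and it falls short of the conjecture of \cite{BGS}. It says nothing about a real phase space, or about times comparable with the size of the matrix, which govern the level spacings. Three small multidegrees, including that of the quadratic H\'enon map, are also left open.

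Fix $k\geq1$ and integers $m_i\geq2$ for $i\in\ZZ/k$. A \emph{parameter} $\theta$ over a field consists of polynomials $V_i$ of degree $m_i+1$ and scalars $b_i$, for $i\in\ZZ/k$. If no $b_i$ vanishes, it defines the H\'enon maps
$$
h_i(x,y)=\bigl(y,\;(V_i'(y)-b_{i-1}x)/b_i\bigr)
$$
and their composition $h=h_{k-1}\circ\cdots\circ h_0$, which has Jacobian $1$. We call $(m_0,\ldots,m_{k-1})$ the multidegree and $D=\prod m_i$ the degree. By Friedland and Milnor \cite{FM}, every area-preserving polynomial automorphism of $\CC^2$ with positive entropy is conjugate to such a composition. For $k=1$ the map is reversible: exchanging $x$ and $y$ conjugates $h$ to $h^{-1}$.

Let $\theta$ be such a parameter over a finite field $\Fq$ of characteristic $p$, and let $\psi$ be a non-trivial additive character of $\Fq$. For $a\in\Fq^\times$, which plays the role of $1/\hbar$, the quantization of $h$ is the unitary matrix
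$$
U(a)=U_0(a)\cdots U_{k-1}(a),\qquad
U_i(a)=\Bigl(q^{-1/2}\psi\bigl(a(V_i(x)-b_ixy)\bigr)\Bigr)_{x,y\in\Fq}.
$$
We call $\ZZ/kn$ a \emph{ring} and its elements \emph{sites}. The \emph{type} of a site $v$ is its class modulo $k$, and $V_v,b_v,m_v$ refer to that class. Then
$$
T_n(a):=\Tr U(a)^n=q^{-kn/2}\sum_{x\in\Fq^{kn}}\psi(aS_n(x)),\qquad
S_n=\sum_{v\in\ZZ/kn}\bigl(V_v(x_v)-b_vx_vx_{v+1}\bigr).
$$
The critical points of the action $S_n$ correspond to the fixed points of $h^n$.

For $k=1$, put $n_0=3$ and let $\Gamma_n$ be the dihedral group of the ring. For $k\geq2$, put $n_0=1$ and let $\Gamma_n$ be the group of its translations by multiples of $k$. We always assume $n\geq n_0$. The group $\Gamma_n$ preserves $S_n$, and its order is
$$
\gamma_n=2n\quad(k=1),\qquad\gamma_n=n\quad(k\geq2).
$$
A \emph{word} assigns a letter $w_v\in\{0,\ldots,m_v-1\}$ to every site. Let $W_n$ be the complex vector space with the words as a basis. Let $\rho_n$ be the least multiplicity in $W_n$ of an irreducible representation of $\Gamma_n$. We will check in section 4 that, under the hypothesis of the following theorem,
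\begin{equation}\label{rho}
\rho_n\geq\max\bigl(4,\;D^n/\gamma_n-D^{n/2+1}\bigr).
\end{equation}

\begin{thm}\label{t1}
Suppose that the multidegree is not $(2)$, $(3)$ or $(2,2)$. For every $N\geq n_0$ there is a non-zero polynomial $\Delta_N(\theta)$ with integer coefficients which has the following property. Let $\theta$ be a parameter over a finite field $\Fq$ with $\Delta_N(\theta)\neq0$, and let $0\leq r_n,s_n<\rho_n$ be integers for $n_0\leq n\leq N$. Then
$$
\frac1{q-1}\sum_{a\in\Fq^\times}\;\prod_{n=n_0}^NT_n(a)^{r_n}\,\overline{T_n(a)}^{\,s_n}
=\prod_{n=n_0}^N\delta_{r_n,s_n}\,r_n!\,\gamma_n^{r_n}+O(q^{-1/2}),
$$
where the implied constant depends only on $N$ and the multidegree.
\end{thm}

The main term is the corresponding moment of independent complex Gaussians of variances $\gamma_n$. So we find the orthogonal ensemble for a single H\'enon map and the unitary ensemble for a composition. If $\theta$ has integer coefficients and lies outside one hypersurface, the theorem applies to its reduction modulo every large prime.

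We will obtain these moments from a monodromy group. Fix a prime $\ell$ and an isomorphism $\Ql\cong\CC$. Let $B$ be the scheme of parameters over $\ZZ[1/(\ell\prod(m_i+1))]$. The leading coefficients of the $V_i$ are invertible on $B$, but the $b_i$ are allowed to vanish. For $\theta\in B(\Fq)$ put
$$
\HH_n=\R^{kn}\mathrm{pr}_!\,\LL_\psi(aS_n(x))\,(kn/2),
$$
where $\mathrm{pr}:\Gm\times\AAA^{kn}\to\Gm$ is the projection and $\LL_\psi$ is the Artin--Schreier sheaf. This is a lisse sheaf with trace function $(-1)^{kn}T_n$ (Lemma \ref{lisse}). The action of $\Gamma_n$ splits it as $\HH_n=\bigoplus_\pi\pi\otimes\HH_{n,\pi}$, where $\pi$ runs over the irreducible representations. Let $H_{n,\pi}$ be the stalk of $\HH_{n,\pi}$ at a geometric point.

\begin{thm}\label{t2}
Suppose that the multidegree is not $(2)$, $(3)$ or $(2,2)$. The polynomial $\Delta_N$ can be chosen so that, whenever $\Delta_N(\theta)\neq0$, the geometric monodromy group of $\bigoplus_{n=n_0}^N\bigoplus_\pi\HH_{n,\pi}$ contains
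$$
\prod_{n=n_0}^N\prod_\pi\SL(H_{n,\pi}).
$$
\end{thm}

The proof draws on several known ideas. Obtaining monodromy from critical values by stationary phase is a method of Katz \cite{ESDE}, after Laumon \cite{La}. Identifying a group from the commutant of a tensor square is Larsen's alternative \cite{Larsen}. The degeneration $b_i\to0$ is the anti-integrable limit of Aubry and Abramovici \cite{AA}. In \cite{BKP1,BKP2} the form factor is reduced to the commutant of translation invariant local operators on one ring; here a similar algebra arises from the critical values, and we need its commutant on two rings. Our use of marker letters recalls the control of spin chains by global operations \cite{Ll}.

Section 2 reduces the computation of the endomorphisms of $\HH_n\otimes\HH_{n'}$ to a statement about words, which is proved in section 3. Section 4 contains the proofs of Theorems \ref{t2} and \ref{t1} and their consequences for the spectrum.

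\section{The endomorphisms of $\HH_n\otimes\HH_{n'}$}

From now on the multidegree is as in the theorems. Fix $n\geq n'\geq n_0$. In this section and the next, the sites are those of the disjoint union of the rings $\ZZ/kn$ and $\ZZ/kn'$. There are $M=k(n+n')$ of them, and the words form a basis of $W=W_n\otimes W_{n'}$. Put
$$
F(x,x')=S_n(x)+S_{n'}(x').
$$
If $n\neq n'$, let $\Gamma=\Gamma_n\times\Gamma_{n'}$. If $n=n'$, let $\Gamma$ be generated by this product and the exchange of the two rings. In both cases $\Gamma$ preserves $F$.

\begin{proposition}\label{p1}
There is a dense open subscheme $B'\subset B$ such that, for every finite field $\Fq$ and every $\theta\in B'(\Fq)$, the natural map
$$
\Ql[\Gamma]\to\End(\HH_n\otimes\HH_{n'})
$$
is an isomorphism. Here the endomorphisms are taken on $\Gm$ over $\overline\Fq$.
\end{proposition}

We begin with the basic properties of these sheaves.

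\begin{lemma}\label{lisse}
Let $\theta\in B(\Fq)$. Then $\R^j\mathrm{pr}_!\LL_\psi(aS_n)=0$ for $j\neq kn$, and $\HH_n$ is lisse and pure of weight $0$. As representations of $\Gamma_n$ and $\Gamma$, the stalks of $\HH_n$ and $\HH_n\otimes\HH_{n'}$ are $W_n$ and $W$, twisted by the sign of the permutation of the sites.
\end{lemma}

\begin{proof}
Put $d=\prod(m_i+1)$ and substitute $x_v=y_v^{d/(m_v+1)}$. The terms $x_vx_{v+1}$ acquire degree at most $2d/3$. So $aS_n$ becomes a polynomial of degree $d$ prime to $p$, whose leading form is diagonal and non-singular. By \cite[3.7.2--3.7.3]{WeilII}, the compactly supported cohomology of $\LL_\psi$ of such a polynomial lies in the middle degree, is pure, and is lisse in the coefficients. The substitution is finite and flat, so our cohomology is a direct summand of this one. This gives the first assertions, with lissity on all of $\Gm\times B_{\Fq}$.

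That scheme is geometrically connected, so the representation on a stalk can be computed at a point where all the $b_i$ vanish. There the stalk is $\bigotimes_v\mathrm H^1_c(\AAA^1,\LL_\psi(aV_v))$ by the K\"unneth formula. The factors have dimensions $m_v$ and lie in odd degree, which accounts for the sign. The same argument applies to $F$.
\end{proof}

We will see in Proposition \ref{p2} that some word has trivial stabilizer in $\Gamma$. So $W$ contains the regular representation, and the map in Proposition \ref{p1} is injective. It remains to bound the dimension of its target by $|\Gamma|$. We first move this question to characteristic zero.

The morphism $F:\AAA^M_B\to\AAA^1_B$ is flat. Let $P$ be the cone of the trace morphism \cite[XVIII.2.9]{SGA4}
$$
\R F_!\Ql\to\Ql(1-M)[2-2M].
$$
For every geometric point $\theta$ of $B$ we have $\R\Gamma_c(\AAA^1,P_\theta)=0$, since traces are compatible with composition. By generic base change for $\R\mathcal{H}om$ and for direct images \cite[Th.\ finitude]{SGA45}, the dimension of $\End(P_\theta)$ in the derived category has a constant value $\delta$ on a dense open subscheme $B'\subset B$.

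If $\theta$ has characteristic $p$, the Fourier transform of $P_\theta$ vanishes at $0$, and on $\Gm$ it is a shift of $\HH_n\otimes\HH_{n'}$. The Fourier transform is an equivalence \cite{La} and extension by zero is fully faithful. Hence
\begin{equation}\label{delta}
\dim\End(\HH_n\otimes\HH_{n'})=\delta\qquad\text{for all }\theta\in B'(\Fq).
\end{equation}

In characteristic zero, $\delta$ has a similar description by differential equations. Let $R$ be the coordinate ring of $B_\QQ$, write $x$ for all $M$ variables, and put
$$
\nabla_v=z\frac{\partial}{\partial x_v}+\frac{\partial F}{\partial x_v},\qquad
\Lambda=R[z,x]\Big/\sum_v\nabla_vR[z,x].
$$
Give $x_v$ the weight $1/(m_v+1)$. The operators $\nabla_v$ commute, and the term of highest weight in $\nabla_v$ is a unit times $x_v^{m_v}$. These terms form a regular sequence. So the Koszul complex of the $\nabla_v$ is a resolution of $\Lambda$, and $\Lambda$ is free over $R[z]$ on the monomials of degree less than $m_v$ in each $x_v$. The vector bundle $G=\Lambda[1/z]$ on $B_\QQ\times\Gm$ is the de Rham cohomology twisted by $e^{F/z}$. It carries the integrable Gauss--Manin connection, in which a vector field $\partial$ acts by $\partial+\partial(F/z)$.

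Let $\theta\in B(\CC)$. Under the Riemann--Hilbert correspondence, the Verdier dual of $P_\theta$ is a shift of the cone of a morphism $\OO_{\AAA^1}[M-1]\to F_+\OO_{\AAA^M}$. This cone has no de Rham cohomology. Its Fourier transform therefore has zero restriction to the origin, so it is the direct image of its restriction to $\Gm$. In the coordinate $z$ inverse to the Fourier variable (up to sign), that restriction is $G_\theta$. Hence $\dim\End(P_\theta)=\dim\End(G_\theta)$.

Apply this to a complex point over the generic point of $B$. Endomorphisms of a connection commute with extension of the field of constants. So, with $K=\CC(B)$, we get
$$
\delta=\dim_KI,\qquad
I=\{T\in\End_{K(z)}(G\otimes K(z))\;:\;\nabla_{\partial/\partial z}T=0\}.
$$

We will bound $I$ by the commutant of an explicit algebra of operators on $W$. For $k\geq2$, a \emph{bond of type $i$} is an ordered pair of sites $(v,v+1)$ with $v$ of type $i$. For $k=1$ there is one type of bond, and the bonds are the ordered pairs $(v,v\pm1)$. An \emph{occurrence} of a pair of letters $ce$ in a word $w$ is a bond $(s,t)$ with $w_s=c$ and $w_t=e$. The \emph{rule} $\rul{ce}{c'e'}_i$ is the operator which sends $w$ to the sum, over the occurrences of $ce$ of type $i$, of the word obtained by replacing that occurrence by $c'e'$. We omit $i$ when $k=1$. Let $\cA\subset\End(W)$ be the unital algebra generated by the rules.

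\begin{lemma}\label{core}
The commutant of $\cA$ in $\End(W)$ has dimension at least $\delta$.
\end{lemma}

\begin{proof}
Choose $\theta_0\in B(\CC)$ such that all the $b_i$ vanish, each $V_i$ has $m_i$ distinct critical points $\xi_{i,c}$, and the $\sum m_i$ numbers $V_i(\xi_{i,c})$ are linearly independent over $\QQ$. This is possible because the differentials of the critical values, namely the evaluations at the $\xi_{i,c}$, are linearly independent. Let $\OO$ be the completed local ring of $B_\CC$ at $\theta_0$.

At $\theta_0$ the critical points of $F$ are the points $(\xi_{v,w_v})_v$, one for each word $w$, and they are non-degenerate. By Hensel's lemma they lift to critical points $x(w)\in\OO^M$. Put $F_w=F(x(w))\in\OO$.

\emph{Stationary phase.} For each $w$ put $y=x-x(w)$ and
$$
L_w=\OO[[y,z]]\Big/\sum_v\nabla_v\OO[[y,z]].
$$
The Koszul complex of the $\nabla_v$ on $\OO[[y,z]]$ is $z$-adically complete and has no $z$-torsion. Modulo $z$ it is a resolution of $\OO$, since the $\partial F/\partial x_v$ are a regular sequence generating the ideal $(y)$. So $L_w$ is free over $\OO[[z]]$ on the class of $1$. Modulo $z$, Taylor expansion at the points $x(w)$ is the evaluation of the Jacobian ring at these points. This is a surjection between free $\OO$-modules of the same rank. Therefore
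\begin{equation}\label{phase}
\Lambda\otimes_{R[z]}\OO[[z]]\cong\bigoplus_wL_w.
\end{equation}
The operator $z^2\nabla_{\partial/\partial z}=z^2\partial/\partial z-F$ preserves each $L_w$, and acts on $L_w/zL_w$ by $-F_w$.

At $\theta_0$ the variables separate. Thus $G_{\theta_0}=\bigotimes_vG_v$, where $G_i$ is the connection attached in the same way to the polynomial $V_i$ in one variable. Taylor expansion commutes with products of functions of separate variables. So the reduction of (\ref{phase}) at $\theta_0$ is the tensor product of the corresponding formal decompositions of the $G_v$.

Let $E_i$ be the space of solutions of $G_i$ in a universal Picard--Vessiot ring of $\CC((z))$ \cite[chapter 3]{PS}. It is a direct sum of lines indexed by the letters of type $i$. Choosing a vector in each line identifies the solution space of $G_{\theta_0}$ with $W$, in such a way that $L_w$ gives the line spanned by $w$.

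\emph{The Galois group at $\theta_0$.} We claim that the differential Galois group $\mathcal G$ of $\bigoplus_iG_i$ over $\CC(z)$ is $\prod_i\GL(E_i)$. The critical values of $V_i$ are distinct, so the monodromy group of the covering $V_i$ is the symmetric group. Hence $V_{i+}\OO_{\AAA^1}/\OO_{\AAA^1}$ is a simple $\mathcal D$-module, and $G_i$, the restriction of its Fourier transform, is irreducible.

The Galois group over $\CC((z))$ preserves each of our lines. It contains the exponential torus, which is the full diagonal torus by the independence of the critical values. So it equals this torus. It also maps onto $\mathcal G/\mathcal G^0$, since connected finite \'etale covers of $\Gm$ over $\CC$ are totally ramified at $0$. Thus $\mathcal G$ is connected, and its Lie algebra is spanned by the diagonal matrices and a set of matrix units. The matrix units in $\End(E_i)$ define a transitive relation on the letters. By irreducibility this relation contains all pairs, which proves the claim.

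\emph{Specialization of $I$.} The covariant derivatives along the coordinates of $B$ commute with $\nabla_{\partial/\partial z}$, so they preserve $I$. Hence the $K(z)$-span of $I$, which has dimension $\delta$, is stable under the whole connection. Let $J$ be its intersection with the bundle $\mathcal End(G)$ on $B_\CC\times\Gm$. In characteristic zero, a coherent subsheaf stable under an integrable connection is a subbundle. So $J$ restricts to a subconnection of rank $\delta$ of $\mathcal End(G_{\theta_0})$. Its solution space is a subspace $\mathcal J\subset\End(W)$ of dimension $\delta$, stable under conjugation by $\mathcal G$.

Write an element of $I$ as a matrix over $\mathrm{Frac}(\OO)((z))$ by means of (\ref{phase}). Its entry $t$ in position $(w,w')$ satisfies
$$
z^2\,\partial t/\partial z=(F_w-F_{w'}+O(z))\,t.
$$
If $F_w\neq F_{w'}$ in $\OO$, the term of lowest order in $z$ shows that $t=0$. The same entry then vanishes for every section of $J$. The entries of these sections lie in $\OO[[z]][1/z]$ and can be reduced at $\theta_0$. So the $(w,w')$ entry of every element of $\mathcal J$ vanishes unless $F_w=F_{w'}$ in $\OO$. This is much stronger than asking for the two critical values to agree at $\theta_0$.

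Suppose that $F_w=F_{w'}$. Since $x(w)$ is a critical point,
$$
\frac{\partial F_w}{\partial b_i}=-\sum_{v\text{ of type }i}x_v(w)\,x_{v+1}(w).
$$
Now set all the $b_j$ equal to zero, leaving the $V_j$ variable. The coordinate $x_v(w)$ becomes the root of $V_v'$ labelled by $w_v$, and the roots of the $V_j'$ are algebraically independent. So each pair of letters has the same number of occurrences of each type in $w$ and in $w'$.

For $Y_i\in\End(E_i)$ and $Y_{i+1}\in\End(E_{i+1})$, let $\Sigma_i(Y_i,Y_{i+1})$ be the sum of the copies of $Y_i\otimes Y_{i+1}$ on the bonds of type $i$. (For $k=1$ the two operators are the same.) We have shown that $\mathcal J$ commutes with this sum when the $Y_j$ are diagonal. Since $\mathcal J$ is stable under $\prod\GL(E_j)$, the same holds when they are diagonalizable, and then for all $Y_j$ by density. These sums span all the rules, by bilinearity if $k\geq2$ and by polarization if $k=1$. So $\mathcal J$ lies in the commutant of $\cA$.
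\end{proof}

By (\ref{delta}) and Lemma \ref{core}, Proposition \ref{p1} follows from Proposition \ref{p2} below.

\section{The commutant of $\cA$}

This section is elementary. Its goal is the following result.

\begin{proposition}\label{p2}
There is a word $w_0$ with trivial stabilizer in $\Gamma$ such that
\begin{enumerate}
\item $\cA w_0=W$;
\item the coordinate projection $\Pi$ onto the span of the orbit $\Gamma w_0$ belongs to $\cA$.
\end{enumerate}
In particular, the commutant of $\cA$ has dimension at most $|\Gamma|$.
\end{proposition}

The last assertion follows from the first two. An element $T$ of the commutant is determined by $Tw_0$, and $Tw_0=T\Pi w_0=\Pi Tw_0$ lies in a space of dimension $|\Gamma|$.

We first dispose of the case where all the $m_i$ equal $2$, so that $k\geq3$. For a fixed type $i$, the triples $(v-1,v,v+1)$ with $v$ of type $i$ are disjoint. Summing an operator over these triples is therefore a homomorphism of Lie algebras $\End((\CC^2)^{\otimes3})\to\End(W)$. The operators $X\otimes Y\otimes1$ and $1\otimes Y'\otimes Z$ are mapped into $\cA$, and they generate the source. Indeed, their commutators $X\otimes[Y,Y']\otimes Z$ span the operators with traceless middle factor. The commutators of those with middle factor $\mathrm{diag}(1,-1)$ then span the traceless operators with middle factor $1$, and the identity is among the generators.

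So $\cA$ contains the rules of the system obtained by merging each site of type $0$ with its successor. That system has $k-1\geq2$ types, one of them with four letters, and it has the same words and the same group $\Gamma$. It suffices to prove the proposition for it.

After renumbering the types cyclically, we may thus assume that either $k=1$ and $m_0\geq4$, or $k\geq2$ and $m_0\geq3$. For $o\in\{0,1\}$, define a word on the ring $\ZZ/kn$ by
$$
u_n(o)=o^{\,n-2}\,2\,3\quad(k=1),\qquad u_n(o)=2\,o^{\,kn-1}\quad(k\geq2).
$$
Exponents denote repetition, and the first letter is at the site $0$. We take
$$
w_0=u_n(0)\otimes u_{n'}(1).
$$
Its stabilizer in $\Gamma$ is trivial.

\begin{lemma}\label{runs}
Let $Q\subset W_n$ be a subspace containing $u_n(o)$. If $Q$ is stable under all the rules $\rul{of}{ce}_i$ with $f\neq o$, then $Q=W_n$.
\end{lemma}

\begin{proof}
Let $L(w)$ be the length of the longest run of consecutive letters $o$ in the cyclic word $w$. We use descending induction on $L(w)$.

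Suppose first that $k\geq2$. In a word with a single letter $f\neq o$, the pair $of$ occurs once. The rule $\rul{of}{co}_i$ of the appropriate type erases $f$ and writes any letter $c$ at the preceding site. Going around the ring, we find that $Q$ contains every word with $L\geq kn-1$.

Now let $L=L(w)\leq kn-2$. Choose a longest run, occupying the sites $v-L,\ldots,v-1$; if $L=0$, take any $v$. Let $f\neq o$, and let $w'$ be obtained from $w$ by writing $of$ at $(v,v+1)$. Then $w'$ has a maximal run at $v-L,\ldots,v$, so $w'\in Q$ by induction. Apply to $w'$ the rule $\rul{of}{w_vw_{v+1}}_i$, where $i$ is the type of $v$. The occurrence $(v,v+1)$ produces $w$. Every other occurrence is disjoint from this run of length $L+1$, so it produces a word which lies in $Q$ by induction. Hence $w\in Q$.

Suppose next that $k=1$. Call a word \emph{marked} if it is a rotation of $o^{\,n-2}ce$ with $o,c,e$ distinct. In such a word each of the pairs $oc$ and $oe$ occurs once, so the rules allow us to replace either $c$ or $e$ by any letter. At least three letters differ from $o$. By successive replacements we therefore get all marked words in the same position, and then all non-constant words $o^{\,n-2}ce$ in that position. The rule $\rul{oc}{oo}$ sends $o^{\,n-1}c$ to twice the constant word.

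The position can also be shifted by one step. If $n=3$, apply $\rul{oc}{co}$ to a marked word. If $n\geq4$, choose $f\notin\{o,c,e\}$ and apply $\rul{oc}{fc}$ followed by $\rul{oe}{oo}$. So $Q$ contains every word with $L\geq n-2$.

For $L\leq n-3$ the sites $v-L-1$, $v$ and $v+1$ are distinct. We repeat the inductive step above, now choosing $f\notin\{o,w_{v-L-1}\}$. This choice rules out an occurrence of $of$ at the left end of the run of $w'$. So $(v,v+1)$ is again the only occurrence which meets the run, and $w\in Q$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p2}]
The word $u_n(0)$ does not contain the letter $1$, so it is killed by the rules $\rul{1f}{ce}_i$. Hence the subspace $\{y\in W_{n'}:u_n(0)\otimes y\in\cA w_0\}$ is stable under these rules. It contains $u_{n'}(1)$, so it equals $W_{n'}$ by Lemma \ref{runs}.

Every rule $X$ satisfies $X(x\otimes y)=Xx\otimes y+x\otimes Xy$. So the subspace $\{x\in W_n:x\otimes W_{n'}\subset\cA w_0\}$ is stable under all the rules. It contains $u_n(0)$, so it equals $W_n$ by Lemma \ref{runs}. This proves (1).

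The rules $\rul{ce}{ce}_i$ are diagonal and count occurrences. So $\cA$ contains the projection $\Pi_0$ onto the span of the words in which every pair has as many occurrences of each type as in $w_0$. Let $w$ be such a word. It has as many copies of each letter as $w_0$. Apart from constant rings, it has exactly one maximal run of zeros and one of ones. Each of these runs is bounded by a $2$ and a $3$ if $k=1$, and by the letter $2$ on both sides if $k\geq2$.

Suppose that neither ring of $w$ is constant. If $k\geq2$, each ring contains a $2$, because $0$ and $1$ are never adjacent. So each ring contains exactly one $2$, at a site of type $0$, and $w\in\Gamma w_0$. If $k=1$, the two runs lie on different rings. Otherwise the remaining ring would contain at least three adjacencies between $2$ and $3$, whereas $w_0$ has only two. The two runs and their ends then use up all the letters, and again $w\in\Gamma w_0$.

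Suppose instead that one ring of $w$ is constant; we then call $w$ \emph{spurious}. The pairs $22$ and $33$ do not occur, and there are fewer than $kn'$ ones. So the constant ring consists of zeros. This forces $n>n'$, and the remaining run of zeros is shorter than that of $w_0$ by $kn'$.

If $n=n'$, we conclude that $\Pi=\Pi_0$. If $n>n'$, put
$$
X=\rul{20}{22}^{\,n-3}\quad(k=1),\qquad
X=\Bigl(\sum_i\rul{10}{11}_i\Bigr)^{kn-2}\rul{20}{21}_0\quad(k\geq2).
$$
On the words under consideration, each factor of $X$ removes one letter from an end of the run of zeros, and gives $0$ if the run is exhausted. So $X$ kills the spurious words. It sends $w_0$ to $(0\,2^{\,n-2}\,3)\otimes u_{n'}(1)$ if $k=1$, and to $u_n(1)\otimes u_{n'}(1)$ if $k\geq2$. Both of these words have trivial stabilizer.

The operator $Y=X\Pi_0$ commutes with $\Gamma$. So it sends the words of $\Gamma w_0$ to distinct words and kills all the others, that is, $Y^{\mathrm t}Y=\Pi$. The transpose of a rule is a rule, so $\Pi\in\cA$. This proves (2).
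\end{proof}

\section{Monodromy and the spectral form factor}

We first check (\ref{rho}). Every free orbit of words contributes a regular representation to $W_n$, so $\rho_n$ is at least the number of free orbits. A non-trivial element of $\Gamma_n$ fixes at most $D^{n/2+1}$ of the $D^n$ words, which gives the second bound. For $k=1$, the words $c^{\,n-2}ef$ with three distinct letters give at least $\binom{m_0}{3}\geq4$ free orbits. For $k\geq2$, group the sites in blocks of $k$, to get words of length $n$ in $D\geq6$ letters. The words $c^{\,n-1}e$ with $c\neq e$ give at least $D$ free orbits.

\begin{proof}[Proof of Theorem \ref{t2}]
By Jordan's theorem there is an integer $C$ such that, for $r\leq D^N$, every finite subgroup of $\GL_r(\CC)$ has an abelian normal subgroup of index at most $C$. Choose $\Delta_N\neq0$ divisible by $C!\prod b_i$, and such that the locus $\Delta_N\neq0$ lies in the open set $B'$ of Proposition \ref{p1} for all $n_0\leq n'\leq n\leq N$. Suppose that $\Delta_N(\theta)\neq0$; in particular $p>C$. The geometric monodromy group is reductive, by purity \cite[3.4.1]{WeilII}.

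Let $\varepsilon_\pi\in\Ql[\Gamma_n]$ and $\varepsilon_{\pi'}\in\Ql[\Gamma_{n'}]$ be primitive idempotents belonging to $\pi$ and $\pi'$, and put $\varepsilon=\varepsilon_\pi\otimes\varepsilon_{\pi'}$. By Proposition \ref{p1}, the endomorphism algebra of $\HH_{n,\pi}\otimes\HH_{n',\pi'}$ is $\varepsilon\,\Ql[\Gamma]\,\varepsilon$. The subgroup $\Gamma_n\times\Gamma_{n'}$ contributes one dimension to it. If $n=n'$, the other coset contributes one dimension when $\pi=\pi'$, and none otherwise. So
\begin{equation}\label{two}
\dim\End(\HH_{n,\pi}\otimes\HH_{n',\pi'})=
\begin{cases}2&\text{if }(n,\pi)=(n',\pi'),\\1&\text{otherwise.}\end{cases}
\end{equation}

Let $H=H_{n,\pi}$, and let $\mathcal G_H\subset\GL(H)$ be its geometric monodromy group. By (\ref{two}), the invariants of $\mathcal G_H$ in $H^{\otimes2}\otimes(H^\vee)^{\otimes2}$ have dimension $2$. Equivalently, $\mathcal G_H$ acts irreducibly on the traceless endomorphisms of $H$. Larsen's alternative \cite[Theorem 1.1.6]{Larsen} states that such a reductive group either contains $\SL(H)$ or has finite image $\overline{\mathcal G}$ in $\mathrm{PGL}(H)$.

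Suppose that the image is finite. Its preimage in $\SL(H)$ has an abelian normal subgroup of index at most $C$. The linear span of this subgroup is a commutative subalgebra of $\End(H)$ stable under $\overline{\mathcal G}$, so it consists of scalars. Hence $|\overline{\mathcal G}|\leq C<p$. But a quotient of the geometric fundamental group of $\Gm$ of order prime to $p$ is cyclic, and a cyclic group cannot act irreducibly on the traceless endomorphisms. So $\mathcal G_H\supset\SL(H)$.

Finally, let $H$ and $H'$ belong to different pairs $(n,\pi)$. By (\ref{two}), $H\otimes H'$ is irreducible. So $H'$ is not a twist of $H$ or of $H^\vee$ by a character. For representations whose images contain the special linear groups, this is the hypothesis of the Goursat--Kolchin--Ribet criterion \cite[Proposition 1.8.2]{ESDE}. Its conclusion is that the group of the direct sum contains the product of the special linear groups.
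\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Put $\mathcal M=\bigotimes_n\HH_n^{\otimes r_n}\otimes(\HH_n^\vee)^{\otimes s_n}$. This sheaf is pure of weight $0$. Its trace function is the product in the theorem, up to a sign which is $+1$ if $r_n=s_n$ for all $n$. By the trace formula and \cite[3.3.1]{WeilII}, the sum of this function over $\Fq^\times$ is $q$ times the trace of Frobenius on the geometric coinvariants of $\mathcal M$, with an error at most $\sqrt q\,\dim\mathrm H^1_c(\Gm,\mathcal M)$.

This dimension is bounded in terms of $N$ and the multidegree. Indeed, by the Euler--Poincar\'e formula, the sum of the two Swan conductors of $\HH_n$ is the absolute value of the Euler characteristic of $\LL_\psi(aS_n)$ on $\Gm\times\AAA^{kn}$. By \cite{Betti}, that is bounded in terms of the degree and the number of variables. So the rank and the slopes of $\mathcal M$ are bounded, and the Euler--Poincar\'e formula applies again.

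Now expand $\mathcal M$ using $\HH_n=\bigoplus\pi\otimes\HH_{n,\pi}$. Its stalk is a sum of tensor products of spaces $H^{\otimes r}\otimes(H^\vee)^{\otimes s}$, one for each $H=H_{n,\pi}$, with $r,s<\dim H$. Such a space has no $\SL(H)$-invariants unless $r=s$, as the action of the centre shows. If $r=s$, the invariants have dimension $r!$ by Schur--Weyl duality, and they are fixed by $\GL(H)$.

By Theorem \ref{t2}, the geometric and arithmetic monodromy groups both lie between $\prod\SL(H_{n,\pi})$ and $\prod\GL(H_{n,\pi})$. So Frobenius acts trivially on the geometric coinvariants, which vanish unless $r_n=s_n$ for all $n$. In that case their dimension is the product over $n$ of
$$
\sum_{\sum_\pi j_\pi=r_n}\left(\frac{r_n!}{\prod_\pi j_\pi!}\right)^2\prod_\pi(\dim\pi)^{2j_\pi}\,j_\pi!
=r_n!\,\Bigl(\sum_\pi(\dim\pi)^2\Bigr)^{r_n}=r_n!\,\gamma_n^{r_n}.
$$
Dividing by $q-1$ gives the theorem.
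\end{proof}

Since $\rho_n\geq4$, the moments of low order are always available. For a single map with integer coefficients they give the form factor and its variance.

\begin{corollary}
Let $\theta$ be a parameter with integer coefficients such that $\Delta_N(\theta)\neq0$, and quantize its reduction modulo $p$. For $n_0\leq n\leq N$,
$$
\lim_{p\to\infty}\frac1{p-1}\sum_{a\in\mathbb F_p^\times}|\Tr U(a)^n|^2=
\begin{cases}2n&\text{if }k=1,\\ n&\text{if }k\geq2,\end{cases}
$$
and the average of $|\Tr U(a)^n|^4$ tends to twice the square of this limit.
\end{corollary}

They also give the rigidity of the spectrum. For $q$ independent uniform points on the circle, the quantity in the next statement would grow like $q$.

\begin{corollary}
Let $f(t)=\sum_{n_0\leq|n|\leq N}c_ne^{int}$ be real valued, and let $e^{it_1(a)},\ldots,e^{it_q(a)}$ be the eigenvalues of $U(a)$. If $\Delta_N(\theta)\neq0$, then
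$$
\frac1{q-1}\sum_{a\in\Fq^\times}\Bigl(\sum_{j=1}^qf(t_j(a))\Bigr)^2=\sum_n\gamma_{|n|}\,|c_n|^2+O_f(q^{-1/2}).
$$
\end{corollary}

\begin{proof}
The inner sum is $\sum_{n>0}\bigl(c_nT_n(a)+\overline{c_nT_n(a)}\bigr)$. Expand its square and apply Theorem \ref{t1}.
\end{proof}

Finally, the traces become independent Gaussians when the times grow slowly with $q$.

\begin{corollary}
There is a function $q_0(N)$ with the following property. Fix $j$, and consider a sequence of data $(\Fq,\psi,\theta,\,n_1<\cdots<n_j)$ with $n_1\to\infty$, $q\geq q_0(n_j)$ and $\Delta_{n_j}(\theta)\neq0$. For $a$ uniform in $\Fq^\times$, the vectors
$$
\bigl(\gamma_{n_1}^{-1/2}\Tr U(a)^{n_1},\ldots,\gamma_{n_j}^{-1/2}\Tr U(a)^{n_j}\bigr)
$$
converge in law to a vector of independent standard complex Gaussians.
\end{corollary}

\begin{proof}
Choose $q_0(N)$ so that the error in Theorem \ref{t1} is at most $1/N$ for $q\geq q_0(N)$. By (\ref{rho}) we have $\rho_n\to\infty$, so every mixed moment converges to its Gaussian value. The Gaussian law is determined by its moments.
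\end{proof}

\end{document}
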